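\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\tb}{\tilde\beta}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\Fr}{\mathsf{F}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}

\title[Determinantal modification for arbitrary bundles]{Determinantal Modification for Arbitrary Vector Bundles in Quantum $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
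Ruan and Zhang construct points on the Givental cone of quantum $K$-theory of level $l$ by multiplying the terms of a point of the untwisted cone by monomials in the Chern roots of a vector bundle. Their formula requires the Chern roots to be line bundles on the target. We extend it to every vector bundle on every smooth projective variety. Each point of the untwisted cone has an explicit lift to the flag bundle, indexed by splitting types, and this one lift gives points on the cones of all levels. It also gives the $K$-theoretic quantum Lefschetz formula for non-split bundles. For a class of targets containing all flag varieties, we show that invertible factors on the target itself suffice exactly when $l\,c_2$ is an integral combination of products of divisors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $X$ be a smooth complex projective variety and let $\ca R$ be a vector bundle of rank $r$ on $X$. Ruan and Zhang \cite{RZ} defined quantum $K$-theory of level $l$ by twisting the virtual structure sheaves of the moduli spaces of stable maps by $(\det R\pi_*\ev^*\ca R)^{-l}$. In genus zero the permutation-equivariant theory is encoded by a cone $\ca L^{\ca R,l}$, the range of its $J$-function. We write $\ca L$ for the untwisted cone. By \cite[Theorem 1.1]{RZ}, if $\sum_\beta I_\beta Q^\beta$ lies on $\ca L$, then its \emph{determinantal modification}
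\begin{equation}\label{eq:RZ}
\sum_\beta I_\beta Q^\beta\prod_{i=1}^r\Big((-L_i)^{-\beta_i}q^{\beta_i(\beta_i+1)/2}\Big)^l
\end{equation}
lies on $\ca L^{\ca R,l}$. The $L_i$ are the Chern roots of $\ca R$, and $\beta_i$ is the degree of $L_i$ on $\beta$. The signs are discussed in Remark \ref{rem:sign}.

The integers $\beta_i$ are defined only if the $L_i$ are line bundles on $X$, so (\ref{eq:RZ}) is a statement about split bundles. Yan \cite{Yan2} gave a second proof, for bundles generated by line bundles in $K$-theory. The same restriction appears in Givental's quantum Lefschetz theorem \cite[Theorem 3]{G11}. To our knowledge, formulas of this type for non-split bundles are available only for special pairs $(X,\ca R)$. Givental and Yan \cite[Theorem 7.1]{GY} and Yan \cite{Yan1} treat tautological bundles on Grassmannians and partial flag varieties. The wall-crossing formula of Zhang and Zhou \cite{ZZ} treats GIT quotients of affine varieties, with $\ca R$ induced by a representation. In these cases the quotient presentation supplies an $I$-function which is already a sum over the $\beta_i$.

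In this paper we show that such a decomposition exists for every $X$, every $\ca R$ and every point of $\ca L$.

\subsection{Determinantal modification and the splitting principle}
Let $\varpi:Y\to X$ be the bundle of complete flags in $\ca R$. The Chern roots $L_1,\dots,L_r$ are line bundles on $Y$. We number them so that the relative cotangent bundle has class $\sum_{i<k}L_kL_i^{-1}$. A \emph{lift} of a curve class $\beta$ is a class $\tb\in H_2(Y,\bb Z)$ over $\beta$. It is determined by the integers $\beta_i=L_i\cdot\tb$, whose sum is $\beta\cdot c_1(\ca R)$.

\begin{theorem}\label{thm:main}
Let $I=\sum_\beta I_\beta Q^\beta$ be a point of $\ca L$. The $K(Y)$-valued functions $I_{\tb}$ of Definition \ref{def:lift} vanish for all but finitely many lifts of each $\beta$, and $I_\beta=\sum_{\tb\mapsto\beta}\varpi_*I_{\tb}$. For every integer $l$, the series
\[
I^{\ca R,l}:=\sum_{\tb}Q^\beta\,\varpi_*\bigg(I_{\tb}\prod_{i=1}^r\Big((-L_i)^{-\beta_i}q^{\beta_i(\beta_i+1)/2}\Big)^l\bigg)
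\]
lies on $\ca L^{\ca R,l}$. Moreover:
\begin{enumerate}
\item Every point of $\ca L^{\ca R,l}$ is obtained from such a series by specializing parameters.
\item If $\ca R$ is globally generated, $0\le l<r$, and the input of $I$ does not involve $Q$, then $I^{\ca R,l}$ is the level-$l$ $J$-function with the same input.
\end{enumerate}
\end{theorem}

The $I_{\tb}$ do not depend on $l$. They are computed from the untwisted $J$-function by solving one finite triangular linear system for each $\beta$.

The same $I_{\tb}$ serve for all bundles built from $\ca R$. The group $S_r$ acts on $\Pic Y$ by permuting the $L_i$ and fixing $\Pic X$. An $S_r$-invariant formal sum $\sum_Nn_N[N]$ of line bundles on $Y$, with $n_N\in\bb Z$, defines a virtual bundle $\ca V$ on $X$. Every class obtained from $\ca R$ and from line bundles on $X$ by sums, differences, duals, tensor products and Schur functors arises in this way. We write $(a;q)_m=(a;q)_\infty/(aq^m;q)_\infty$ for $m\in\bb Z$.

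\begin{theorem}\label{thm:split}
Let $I$ and $\ca V$ be as above, and put $m_N=N\cdot\tb$.
\begin{enumerate}
\item The series
\[
\sum_{\tb}Q^\beta\,\varpi_*\Big(I_{\tb}\prod_N(yqN^{-1};q)_{m_N}^{\,n_N}\Big)
\]
lies on the cone twisted by the Euler class of $\ca V$, with equivariant parameter $y$.
\item The series
\[
\sum_{\tb}Q^\beta\,\varpi_*\Big(I_{\tb}\prod_N\big((-N)^{-m_N}q^{m_N(m_N+1)/2}\big)^{n_N}\Big)
\]
lies on $\ca L^{\ca V,1}$.
\end{enumerate}
\end{theorem}

If $r=1$, then $Y=X$ and $I_{\tb}=I_\beta$. Taking for $\ca V$ a combination of line bundles on $X$, we then recover (\ref{eq:RZ}) from part (2), and the quantum Lefschetz theorem for split bundles from part (1).

One may ask whether the flag bundle is needed. The factors in (\ref{eq:RZ}) are units of $K(X)[q^{\pm1}]$, and other units might work for non-split bundles. The next result decides when they do.

\begin{theorem}\label{thm:converse}
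Suppose that curve classes generate $H_2(X,\bb Z)$ modulo torsion, and that some Gromov--Witten invariant $\langle \mathrm{pt},\mathrm{pt},a_1,\dots,a_k\rangle_{0,k+2,\beta}$ with $\beta\neq0$ and even classes $a_i$ is non-zero. Then the following are equivalent.
\begin{enumerate}
\item There are units $M_\beta\in K(X)[q^{\pm1}]$ such that, over every parameter ring, $\sum I_\beta Q^\beta\mapsto\sum M_\beta I_\beta Q^\beta$ maps $\ca L$ into $\ca L^{\ca R,l}$.
\item Modulo torsion, $l\,c_2(\ca R)$ is a sum of products of two classes in $H^2(X,\bb Z)$.
\end{enumerate}
\end{theorem}

The hypotheses hold for every flag variety $G/P$, because quantum products of Schubert classes do not vanish \cite{FW}. For the tautological bundle on $\mathrm{Gr}(k,n)$ with $2\le k\le n-2$, condition (2) fails at every non-zero level. For the spinor bundle on the quadric threefold it holds exactly at the even levels. So the formula on $X$ itself does not extend to all bundles.

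All our results concern the non-equivariant genus-zero theory of smooth projective varieties. We make no claim about orbifolds or higher genus.

The proofs rest on Givental's adelic characterization \cite{GT,G10} and on his quantum Adams--Riemann--Roch theorem \cite{G11}. Several further ideas come from earlier work. Level structures are related to Euler twists in \cite{GY,Yan1,Yan2,HK}, and Lemma \ref{lem:limit} is a variant of the argument in \cite{Yan2}. Iritani and Koto \cite{IK}, and then Ciocan-Fontanine and Koto \cite{CK}, handle non-split bundles in cohomology by substituting shifted Chern roots into a twisted $J$-function that is polynomial in its equivariant parameters. The basis in Lemma \ref{lem:interp} is the one underlying the Lagrange interpolation of Ito and Noumi \cite{IN}. Proposition \ref{prop:sym} extends \cite[Theorem 3]{G10} by the same method. For the point target it is close to results of Kontsevich and Soibelman \cite{KS} and Mellit \cite{Mel} on admissible series.

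\subsection{Plan of the paper}
Section \ref{sec:level} fixes conventions and expresses level structures as limits of Euler twists. Section \ref{sec:adelic} constructs a group of symmetries of $\ca L$ and a kernel made of $q$-Whittaker functions. In Section \ref{sec:det} we define the $I_{\tb}$ and prove Theorems \ref{thm:main} and \ref{thm:split}. Theorem \ref{thm:converse} is proved in Section \ref{sec:term}.

\section{Quantum $K$-theory with level structure}\label{sec:level}
We first set up the twisted cones, and then compare the two kinds of twisting that we need.

\subsection{Ground rings and twisted cones}
We write $K(X)$ for the even topological $K$-ring with complex coefficients. A \emph{parameter ring} is a complete graded $\bb C$-algebra $\Bbbk=\prod_{n\ge0}\Bbbk_n$ with $\bb C$-linear Adams operations satisfying $\Psi^k\Bbbk_n\subset\Bbbk_{kn}$. Its ideal of positive degree is $\Bbbk_+$. Tensor products with such rings are completed degree by degree, and the terms ``Laurent polynomial'' and ``Laurent series'' are also understood degree by degree. The Adams operations raise $q$, the Novikov monomials $Q^\beta$, and all auxiliary variables to the $k$-th power. The \emph{ground ring} is $\Lambda=\Bbbk[[Q]]$, where the $Q^\beta$ are graded by an ample class. We put
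\[
\bb S=\bb C[q^{\pm1},(1-q^k)^{-1}:k\ge1],\qquad \Exp[a]=\exp\sum_{k\ge1}\frac{\Psi^ka}{k}.
\]

\begin{definition}
A series is \emph{admissible over $\Bbbk$} if it equals $\Exp[D/(1-q)]$ for some $D\in\Bbbk_+[q^{\pm1}]$.
\end{definition}

The loop space is $\ca K=K(X)\otimes\bb S\otimes\Lambda=\ca K_+\oplus\ca K_-$. Here $\ca K_+$ consists of the Laurent polynomials, and $\ca K_-$ of the functions that are regular at $0$ and vanish at $\infty$. We denote the projection to $\ca K_+$ by $[\,\cdot\,]_+$.

Let $c$ be a collection of $K$-classes on the stacks $[\overline{\ca M}_{0,1+k}(X,\beta)/S_k]$, and let $\bb L_0,\dots,\bb L_k$ be the cotangent lines at the markings $x_0,\dots,x_k$. For an \emph{input} $\bt\in K(X)\otimes\Lambda_+[q^{\pm1}]$, the twisted $J$-function is
\[
\ca J^c(\bt)=1-q+\bt+\sum_{k,\beta}Q^\beta\,(\ev_0)_*\bigg(\frac{\ca O^{\mathrm{vir}}\otimes c}{1-q\bb L_0}\otimes\bigotimes_{i=1}^k\bt(\bb L_i)\bigg).
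\]
As in \cite{G10}, a cycle of $j$ permuted markings acts on the coefficients of $\bt$ in $\Lambda$ through $\Psi^j$. The sum lies in $\ca K_-$. The \emph{cone twisted by $c$} is the range of $\ca J^c$, and $\ca L$ is the case $c=1$. By \cite[Theorem 2]{G10},
\begin{equation}\label{eq:point}
\text{for }X=\mathrm{pt},\qquad \ca L=\{(1-q)f: f\text{ is admissible}\}.
\end{equation}

\subsection{Euler twists and level structures}
For a virtual algebraic vector bundle $\ca V$ on $X$ put
\[
\ca V'=R\pi_*\big(\ev^*\ca V(-x_0)\big)=R\pi_*\ev^*\ca V-\ev_0^*\ca V .
\]
Its rank is $\beta\cdot c_1(\ca V)$. Twisting by a multiplicative class of $\ca V'$ is the same as twisting by that class of $R\pi_*\ev^*\ca V$ and using the twisted pairing.

The \emph{Euler twist} of $\ca V$ with parameter $y$ is $c=\Lambda_{-y}(\ca V'^\vee)=\Exp[-y\ca V'^\vee]$. The cone $\ca L^{\ca V,l}$ of \emph{level $l$} is defined by
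\[
c=(-1)^{l\beta\cdot c_1(\ca V)}(\det\ca V')^{-l}.
\]
In particular $\ca L^{\ca R,l}=\ca L^{l\ca R,1}$.

\begin{remark}\label{rem:sign}
In \cite{RZ} there is no sign in $c$ or in (\ref{eq:RZ}). The substitution $Q^\beta\mapsto(-1)^{l\beta\cdot c_1(\ca R)}Q^\beta$ removes both signs, but it changes the Adams operations to $\Psi^kQ^\beta=(-1)^{(k-1)l\beta\cdot c_1(\ca R)}Q^{k\beta}$. So the two conventions agree when $l\,c_1(\ca R)$ is even on curves. Signs of this kind were observed in \cite[Section 6.3]{Yan1}.

In general a sign is necessary. Let $X$ be an elliptic curve, let $\ca R$ be a line bundle of degree one, and let $l=1$. All stable maps of genus zero are constant, so the rank of a point of the level-one cone must have the form (\ref{eq:point}). The point $(1-q)\sum_dQ^d/(q;q)_d$ lies on $\ca L$. Its modification without signs has rank
\[
(1-q)(-qQ;q)_\infty=(1-q)\Exp\Big[\frac{qQ}{1-q}-\frac{q^2Q^2}{1-q^2}\Big],
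\]
which is not of that form.
\end{remark}

We use the following case of the quantum Adams--Riemann--Roch theorem.

\begin{theorem}[{\cite[Corollary 3]{G11}}]\label{thm:QARR}
Let $y_1,\dots,y_s$ be formal variables in the parameter ring. Multiplication by $\Exp[(y_1+\dots+y_s)\,q\ca V^\vee/(1-q)]$ maps the cone twisted by $\prod_j\Lambda_{-y_j}(\ca V'^\vee)$ bijectively onto $\ca L$.
\end{theorem}

\begin{lemma}\label{lem:limit}
Let $f=\sum f_\beta Q^\beta$ be an element of
\[
K(X)\otimes\bb S[y,(1-yq^j)^{-1}:j\in\bb Z]\otimes\Lambda
\]
which is congruent to $1-q$ modulo $\Lambda_+$. Suppose that its expansion at $y=0$ lies on the cone twisted by $\Lambda_{-y}(\ca V'^\vee)$, and that $f_\beta=y^{\beta\cdot c_1(\ca V)}\big(g_\beta+O(y^{-1})\big)$ at $y=\infty$. Then $\sum g_\beta Q^\beta$ lies on $\ca L^{\ca V,1}$.
\end{lemma}

\begin{proof}
By the virtual Kawasaki formula \cite{Ton}, each term of $\ca J^c$ is a finite sum of integrals over components of an inertia stack. In such an integral, a cycle of $j$ markings contributes the input, with $\Psi^j$ applied to its coefficients and with $q$ replaced by a root of unity plus a nilpotent class. So the sum $\ca J^c_-(\bt)=\ca J^c(\bt)-(1-q+\bt)$ is defined whenever $\bt$ is a collection of Taylor series at the roots of unity. The class $\Lambda_{-y}(\ca V'^\vee)$ contributes a product of factors $(1-y\xi e^{-x})^{\pm1}$, with $\xi$ a root of unity and $x$ a Chern root. This is rational in $y$.

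Let $f_-$ be the sum of the principal parts of $f$ at the roots of unity. The condition for $f$ to lie on the cone is
\begin{equation}\label{eq:cone}
f_-=\ca J^c_-(f-f_--1+q).
\end{equation}
The Laurent expansions of $f$ at the roots of unity have coefficients that are rational in $y$. Hence both sides of (\ref{eq:cone}) are defined over $\bb C(y)$. Their formation commutes with the embeddings of $\bb C(y)$ in $\bb C((y))$ and in $\bb C((y^{-1}))$, since these respect the Adams operations. By hypothesis (\ref{eq:cone}) holds over $\bb C((y))$, so it holds over $\bb C((y^{-1}))$.

Now substitute $Q^\beta\mapsto y^{-\beta\cdot c_1(\ca V)}Q^\beta$, which also respects the Adams operations. Then $f$ becomes $\sum g_\beta Q^\beta+O(y^{-1})$, and $c$ becomes $(-1)^{\beta\cdot c_1(\ca V)}(\det\ca V')^{-1}+O(y^{-1})$. Setting $y^{-1}=0$ proves the lemma.
\end{proof}

\section{Adelic characterization and symmetries of the cone}\label{sec:adelic}
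We recall the adelic characterization of $\ca L$ and use it to show that admissible series act on $\ca L$. We then construct the admissible kernel needed in Section \ref{sec:det}.

\subsection{Adelic characterization}\label{sub:adelic}
Put $q=e^z$, and let $\ca L_{fake}\subset K(X)\otimes\Lambda((z))$ be the cone of fake quantum $K$-theory. We use the following standard properties; see \cite[Sections 1 and 3]{G10}.

The tangent space $T_f$ at a point $f$ is a free $\Lambda[[z]]$-module of finite rank, complementary to the negative space of the polarization. We have $f\in zT_f$. Every element of $zT_f$ congruent to $1-q$ modulo $\Lambda_+$ lies on $\ca L_{fake}$ and has tangent space $T_f$. Finally, $\nabla f\in T_f$ if $\nabla$ is a derivative with respect to a parameter, or if $\nabla$ multiplies the $Q^\beta$-term by $a\cdot\beta-a/z$ for some $a\in H^2(X)$. The second case is the divisor equation.

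For $v\in T_f$, apply the last property to the point $f+\epsilon zv$, where $\epsilon^2=0$. This shows that
\begin{equation}\label{eq:stable}
z\nabla\, T_f\subset T_f .
\end{equation}

Let $\Fr_m$ be the ring endomorphism of $K(X)\otimes\Lambda((z))$ that acts by $\Psi^m$ on $K(X)\otimes\Lambda$ and sends $z$ to $m^2z$. Let $T^{(m)}$ denote the $\Lambda[[z]]$-span of $\Fr_mT$.

\begin{theorem}[{\cite[Theorem 1]{G10}}]\label{thm:adelic}
There are invertible elements $\Delta_\zeta\in K(X)((z))$, depending only on $X$ and $\zeta$, with the following property. An element $f\in\ca K$ congruent to $1-q$ modulo $\Lambda_+$ lies on $\ca L$ if and only if
\begin{enumerate}
\item $f(e^z)$ lies on $\ca L_{fake}$, and
\item $f(\zeta e^z)\in\Delta_\zeta T^{(m)}$ for every root of unity $\zeta$ of order $m>1$, where $T$ is the tangent space at $f(e^z)$.
\end{enumerate}
\end{theorem}

The local variable used at $\zeta$ in \cite{G10} is our $e^{mz}$. This accounts for the factor $m^2$ in $\Fr_m$.

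\subsection{Admissible operators}
Let $\Sym(\sx)=\bb C[p_1(\sx),p_2(\sx),\dots]$ be the ring of symmetric functions, with $\Psi^kp_j=p_{kj}$, and put $\partial_k=\partial/\partial p_k(\sx)$. In this subsection the ground ring is
\[
\Lambda=\Bbbk[[Q]][[t_1,\dots,t_s]][[p_1(\sx),p_2(\sx),\dots]].
\]
For $\gamma=(N,e)\in\Gamma:=\Pic X\times\bb Z^s$, let $\partial_\gamma$ multiply $Q^\beta t^n$ by $N\cdot\beta+e\cdot n$. Take a second alphabet $\su$, and let $\ca B=\Sym(\su)\otimes\bb C[\Gamma]$, placed in degree zero, with $\Psi^k\gamma=\gamma^k$. The algebra $\ca B$ acts on $\ca K$ by the commuting operators
\[
\widehat{p_k(\su)}=k(1-q^k)\,\partial_k,\qquad \hat\gamma=N^{-1}q^{\partial_\gamma}.
\]
We extend $b\mapsto\hat b$ linearly over $\bb S\otimes\Bbbk$.

\begin{proposition}\label{prop:sym}
If $G$ is admissible over $\ca B\otimes\Bbbk$, then $\widehat G\ca L\subset\ca L$.
\end{proposition}

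\begin{proof}
Write $G=\Exp[D/(1-q)]$. Let $f\in\ca L$, and let $T$ be the tangent space at $f(e^z)$. In each degree of $\Bbbk$ the operator $\widehat G$ has finite order in the $\partial_k$, so $\widehat Gf$ is a well-defined element of $\ca K$. It is congruent to $1-q$. We check the two conditions of Theorem \ref{thm:adelic}.

\emph{Step 1: a symmetry of the fake cone.} Define a second action $b\mapsto\tilde b$ of $\ca B$ by
\[
\widetilde{p_k(\su)}=-k^2z\,\partial_k,\qquad\tilde\gamma=\exp\big(z\partial_\gamma-c_1(N)\big).
\]
By (\ref{eq:stable}), these operators and the fractional powers of $\tilde\gamma$ preserve all tangent spaces of $\ca L_{fake}$. Put
\[
h=\sum_{j\ge1}\frac{\Psi^j(D|_{q=1})}{j^2},\qquad g_m=\exp\Big(-\frac{\widetilde{\Psi^mh}}{m^2z}\Big).
\]
The vector field $\varphi\mapsto-\tilde h\varphi/z$ is tangent to $\ca L_{fake}$, since $\varphi/z\in T_\varphi$. It follows, as in \cite[Section 8]{CG1}, that $g_1$ preserves $\ca L_{fake}$. Indeed, let $\varphi_u=e^{-u\tilde h/z}\varphi$, and let $\bar\varphi_u$ be the point of $\ca L_{fake}$ with the same positive part. Suppose they agree in $\Bbbk$-degrees below $n$. In degrees up to $n$, the derivative $\partial_u(\varphi_u-\bar\varphi_u)$ then lies both in $T_{\bar\varphi_u}$ and in the negative space, so it vanishes. Since $\varphi_0=\bar\varphi_0$, induction gives $\varphi_u=\bar\varphi_u$.

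The same holds for $g_1^{-1}$ and over the dual numbers. Hence $T':=g_1T$ is the tangent space at $g_1f(e^z)$.

\emph{Step 2: factorization at a root of unity.} Put $q=\zeta e^z$, where $\zeta$ has order $m\ge1$. The terms of $\log G=\sum_k\Psi^kD/k(1-q^k)$ with a pole at $z=0$ are those with $m\mid k$, and the total polar part is $-\Psi^mh/m^2z$. We have $\hat\gamma^m=\tilde\gamma^m$, and $\widehat{p_k(\su)}=(1+O(z))\widetilde{p_k(\su)}$ when $m\mid k$. Therefore
\[
\widehat G=U_\zeta\,g_m ,
\]
where $U_\zeta\equiv1$ modulo $\Bbbk_+$, and in each degree of $\Bbbk$ the operator $U_\zeta$ is a polynomial, with coefficients in $\Bbbk[[z]]$, in
\begin{equation}\label{eq:ops}
\partial_k\quad(m\nmid k),\qquad z\partial_k\quad(m\mid k),\qquad\hat\gamma\quad(\gamma\in\Gamma).
\end{equation}
For $m=1$ these operators preserve $zT'$. So $(\widehat Gf)(e^z)$ lies on $\ca L_{fake}$, and its tangent space is $T'$.

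\emph{Step 3: the second condition.} The following relations are checked on monomials:
\begin{equation}\label{eq:inter}
\partial_k\Fr_m=0\quad(m\nmid k),\qquad\widetilde{\Psi^mb}\;\Fr_m=\Fr_m\,\tilde b,\qquad\hat\gamma\,\Fr_m=\Fr_m\,\tilde\gamma^{1/m}.
\end{equation}
For the last one, note that $\zeta^{\partial_\gamma}$ is the identity on the image of $\Fr_m$. By (\ref{eq:inter}) and the Leibniz rule, the operators (\ref{eq:ops}) preserve $T'^{(m)}$. Hence so does $U_\zeta$.

The relations also give $g_m\Fr_m=\Fr_mg_1$. So for $\lambda\in\Lambda[[z]]$ and $v\in T$,
\[
g_m(\lambda\,\Fr_mv)=(g_m\lambda g_m^{-1})\,\Fr_m(g_1v).
\]
Consider the algebra generated by $\Lambda[[z]]$, the $z\partial_k$ with $m\mid k$, and the $\tilde\gamma^m$. It preserves $T'^{(m)}$, and all commutators in it are divisible by $z$. Therefore $g_m\lambda g_m^{-1}$ belongs to it in each degree of $\Bbbk$. This proves $g_mT^{(m)}\subset T'^{(m)}$. Since $\widehat G$ commutes with $\Delta_\zeta$, we get $(\widehat Gf)(\zeta e^z)\in\Delta_\zeta T'^{(m)}$.
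\end{proof}

We write
\[
\langle G,f\rangle=(\widehat Gf)\big|_{\sx=0}.
\]
Setting $\sx=0$ commutes with the Adams operations. So $\langle G,f\rangle$ lies on $\ca L$ whenever $f$ does and $G$ is admissible.

\subsection{A $q$-Whittaker kernel}
By (\ref{eq:point}), Proposition \ref{prop:sym} for $X=\mathrm{pt}$ says that $\widehat G$ preserves admissible series. So does any substitution that commutes with the Adams operations and involves only finite sums in each degree. For $n\in\bb N^s$ put $(q)_n=\prod_i(q;q)_{n_i}$.

\begin{lemma}\label{lem:hadamard}
If $f=\sum f_nt^n$ and $g=\sum g_nt^n$ are admissible over $\Bbbk[[t_1,\dots,t_s]]$, then so is $f*g:=\sum(q)_nf_ng_nt^n$.
\end{lemma}

\begin{proof}
Add a variable $a$ to $\Bbbk$, and take a second set of variables $t'$. Let $\gamma_i$ and $\gamma_i'$ be the $q$-shifts of $t_i$ and $t'_i$. Apply Proposition \ref{prop:sym} to $f(t)g(t')$, with $D=aq\sum_i(\gamma_i-\gamma_i/\gamma'_i)$. We find that
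\[
\sum_{n,n'}f_n\,g_{n'}\,t^nt'^{\,n'}\prod_i(aq^{n_i-n_i'+1};q)_{n_i'}
\]
is admissible. Its coefficients are polynomials in $a$, so we may set $a=1$. The terms with $n_i'>n_i$ for some $i$ then vanish, and we get an admissible series in the variables $t_i$ and $t_it_i'$. Setting $t_i=0$ while keeping $t_it'_i$ fixed leaves $f*g$.
\end{proof}

Let $W_\lambda=P_\lambda(\,\cdot\,;q,0)$ be the $q$-Whittaker functions, and put $m(\lambda)=(\lambda_i-\lambda_{i+1})_{i\ge1}$. We need the following facts from \cite[Chapter VI, Sections 4, 6 and 7]{Mac}. The $W_\lambda$ are unitriangular combinations of monomial symmetric functions, with coefficients in $\bb Z[q]$. They satisfy
\begin{align}
\Exp\Big[\frac{p_1(\sx)p_1(\su)}{1-q}\Big]&=\sum_\lambda\frac{W_\lambda(\sx)W_\lambda(\su)}{(q)_{m(\lambda)}},\label{eq:cauchy}\\
\frac{W_\lambda(x_1,\dots,x_n,x)}{(q)_{m(\lambda)}}&=\sum_{\lambda_i\ge\mu_i\ge\lambda_{i+1}}\frac{x^{|\lambda|-|\mu|}\,W_\mu(x_1,\dots,x_n)}{\prod_i(q;q)_{\lambda_i-\mu_i}(q;q)_{\mu_i-\lambda_{i+1}}}.\label{eq:branch}
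\end{align}
In $r$ variables, $W_\lambda=0$ if $\ell(\lambda)>r$, and otherwise
\begin{equation}\label{eq:column}
W_\lambda=(x_1\cdots x_r)^{\lambda_r}W_{\bar\lambda},\qquad\bar\lambda:=(\lambda_1-\lambda_r,\dots,\lambda_{r-1}-\lambda_r).
\end{equation}

The operator $k(1-q^k)\partial_k$ multiplies the left side of (\ref{eq:cauchy}) by $p_k(\su)$. It follows that $\langle W_\mu,f\rangle$ is $(q)_{m(\mu)}$ times the coefficient of $W_\mu(\sx)$ in $f$. In particular, \emph{if $\ell(\mu)<r$, then $\langle W_\mu,f\rangle$ depends only on the restriction of $f$ to $r-1$ variables}.

\begin{lemma}\label{lem:kernel}
The series
\[
\bb K=\sum_{\ell(\lambda)\le r}\frac{\delta^{\lambda_r}\,W_{\bar\lambda}(\su)\,W_\lambda(\sx)}{(q)_{m(\lambda)}}
\]
is admissible over $\Sym(\su)[\delta]\otimes\Sym(\sx)$, graded by the degree in $\sx$.
\end{lemma}

\begin{proof}
Put $\ca W_r(\sx;t)=\sum_{\ell(\lambda)\le r}t^{m(\lambda)}W_\lambda(\sx)/(q)_{m(\lambda)}$, where $t=(t_1,\dots,t_r)$. We show by induction on $n$ that $\ca W_r(x_1,\dots,x_n;t)$ is admissible. For $n=0$ it equals $1$.

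In (\ref{eq:branch}) put $a_i=\lambda_i-\mu_i$ and $b_i=\mu_i-\lambda_{i+1}$ for $1\le i\le r$, and $a_{r+1}=0$. These $2r$ numbers range independently over $\bb N$, and $m_i(\lambda)=a_i+b_i$, while $m_i(\mu)=b_i+a_{i+1}$. Hence $\ca W_r(x_1,\dots,x_n,x;t)$ is the value at $t'_1=\dots=t'_r=1$ of
\[
\ca W_r(x_1,\dots,x_n;t')*\Exp\Big[\sum_{i=1}^r\frac{t_i(t_i'+xt'_{i-1})}{1-q}\Big].
\]
Here $t'_0=1$, and $*$ is taken in the variables $t'$. Each coefficient of this series in $t$ is a polynomial in $t'$, so Lemma \ref{lem:hadamard} completes the induction.

Letting $n$ grow, we see that $\ca W_r(\sx;t)$ is admissible. Finally, $\bb K$ is the value at $t_1=\dots=t_r=1$ of
\[
\ca W_r(\sx;t)*\Big(\ca W_{r-1}(\su;t_1,\dots,t_{r-1})\,\Exp\Big[\frac{\delta t_r}{1-q}\Big]\Big).\qedhere
\]
\end{proof}

\section{Determinantal modification}\label{sec:det}
The $I_{\tb}$ will be defined by one requirement: for $r-1$ copies of a globally generated twist of $\ca R$, the quantum Lefschetz formula should hold with no change of input. This gives exactly as many equations as unknowns. The kernel $\bb K$ then shows that all other modifications lie on the appropriate cones.

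\subsection{Interpolation}
Let $w_1,\dots,w_r$ be indeterminates and fix $n\ge0$. Throughout, $d$ runs over the vectors in $\bb N^r$ with $\sum d_i=n$. Put $wq^d=(w_1q^{d_1},\dots,w_rq^{d_r})$ and
\begin{equation}\label{eq:B}
B_d(\sx)=\prod_k\prod_{i=1}^r(x_kw_i;q)_{d_i}=\Exp\Big[p_1(\sx)\,\frac{p_1(wq^d)-p_1(w)}{1-q}\Big].
\end{equation}
Let $\bb S_w$ be obtained from $\bb S[w_1^{\pm1},\dots,w_r^{\pm1}]$ by inverting all $1-q^jw_i/w_k$ with $j\ne0$.

\begin{lemma}\label{lem:interp}
Let $P$ be a symmetric complex polynomial in $x_1,\dots,x_{r-1}$, of degree at most $n$ in each variable.
\begin{enumerate}
\item There are unique $c_d=c_d(P)\in\bb C(q,w)$ with $P=\sum_dc_dB_d(x_1,\dots,x_{r-1})$. They satisfy $\sigma(c_d)=c_{\sigma d}$ for $\sigma\in S_r$.
\item If $\ell(\mu)<r$, then
\[
\sum_dc_d\,W_\mu(wq^d)=\Big\langle W_\mu,\ \Exp\Big[\frac{p_1(\sx)p_1(w)}{1-q}\Big]P\Big\rangle .
\]
\item The function $\bar c_d(P):=c_d\prod_{d_i>d_k}(1-w_i/w_k)$ belongs to $\bb S_w$.
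\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space of such $P$ has dimension $\binom{n+r-1}{r-1}$, which is the number of vectors $d$. The value of $B_{d'}$ at the point $x_k=w_k^{-1}q^{-d_k}$, $k<r$, is non-zero if and only if $d_k'\le d_k$ for all $k<r$. The matrix of these values is triangular with non-zero diagonal, so the $B_d$ form a basis. Equivariance follows from uniqueness.

(2) By (\ref{eq:B}), the second argument of the pairing is $\sum_dc_d\Exp[p_1(\sx)p_1(wq^d)/(1-q)]$. Now apply (\ref{eq:cauchy}).

(3) The product of the entries of $wq^d$ is $q^nw_1\cdots w_r$ for every $d$. By (2) and (\ref{eq:column}), it follows that $\sum_dc_d\,g(wq^d)\in\bb S[w]$ for every symmetric polynomial $g$. By (\ref{eq:B}), the polynomial
\[
P^+(x_1,\dots,x_r)=\sum_{d'}c_{d'}B_{d'}(x_1,\dots,x_r)
\]
in $r$ variables therefore has coefficients in $\bb S[w]$. Evaluate it at $x_k=w_k^{-1}q^{-d_k}$, $k\le r$. Only the term $d'=d$ survives, so
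\[
c_d=\frac{P^+(w_1^{-1}q^{-d_1},\dots,w_r^{-1}q^{-d_r})}{\prod_{i,k}(q^{-d_k}w_i/w_k;q)_{d_i}}.
\]
The factors of the denominator in which $q$ has exponent zero are exactly the $1-w_i/w_k$ with $d_i>d_k$.
\end{proof}

\subsection{The lift to the flag bundle}
Fix a line bundle $A$ on $X$ such that $E=\ca R\otimes A$ is globally generated. If $\ca R$ is globally generated, take $A=\ca O_X$. Put $E_i=L_i\otimes A$ and $n(\beta)=\beta\cdot c_1(E)$.

Let $I\in\ca L$ have input $\bt$. Adjoin the symmetric functions in $\sx$ to the ground ring, and put
\[
\Box=\Exp\Big[\frac{p_1(\sx)\,qE^\vee}{1-q}\Big].
\]
Let $F$ be the unique point of $\ca L$ with $[F]_+=[\Box I]_+$. Define $P_\beta$ by
\[
\sum_\beta P_\beta Q^\beta=\big(\Box^{-1}F\big)\big|_{\sx=(x_1,\dots,x_{r-1})}.
\]
Only untwisted invariants enter this definition.

\begin{lemma}\label{lem:poly}
The series $\sum P_\beta Q^\beta$ equals $\ca J^c(\bt)$ for $c=\prod_{k<r}\Lambda_{-x_k}(E'^\vee)$. Each $P_\beta$ is a symmetric polynomial of degree at most $n(\beta)$ in each $x_k$, and $P_\beta(0)=I_\beta$.
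\end{lemma}

\begin{proof}
We work in $r-1$ variables. The coefficients of $\Box$ are regular at $q=0$ and $q=\infty$, so $\Box\ca K_-\subset\ca K_-$. Since $\ca J^c(\bt)-I\in\ca K_-$, we get $[\Box\ca J^c(\bt)]_+=[\Box I]_+$. By Theorem \ref{thm:QARR}, $\Box\ca J^c(\bt)$ lies on $\ca L$, so it equals $F$.

Because $E$ is globally generated, $E'$ is a vector bundle of rank $n(\alpha)$ on the moduli spaces of genus zero and degree $\alpha$. Maps of degree $\alpha$ contribute to $P_\beta$ only if $\beta-\alpha$ is effective, and then $n(\alpha)\le n(\beta)$.
\end{proof}

The substitution $w_i=qE_i^{-1}$ defines a homomorphism $\bb S_w\to K(Y)\otimes\bb S$, because $1-q^jE_k/E_i$ differs from $1-q^j$ by a nilpotent element. We apply Lemma \ref{lem:interp} to $P_\beta$ with $n=n(\beta)$, extending $\bar c_d$ linearly over $K(X)\otimes\bb S\otimes\Bbbk$.

\begin{definition}\label{def:lift}
Let $\tb$ be a lift of $\beta$ and put $d_i=E_i\cdot\tb$. If $d_1\ge\dots\ge d_r\ge0$, set
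\[
I_{\tb}=\bar c_d(P_\beta)\big|_{w_i=qE_i^{-1}}.
\]
Otherwise set $I_{\tb}=0$.
\end{definition}

For example, if $r=2$ and $n(\beta)=1$, only $d=(1,0)$ occurs, and $I_{\tb}=P_\beta(q^{-1}E_2)$.

\begin{lemma}\label{lem:push}
Let $g_d\in\bb S[w^{\pm1}]$ satisfy $\sigma(g_d)=g_{\sigma d}$. Then $\sum_dc_d(P)g_d$ is a symmetric element of $\bb S_w$ for every $P$, and after the substitution $w_i=qE_i^{-1}$,
\[
\sum_{\tb\mapsto\beta}\varpi_*(I_{\tb}\,g_d)=\sum_dc_d(P_\beta)\,g_d .
\]
\end{lemma}

\begin{proof}
By the Weyl character formula, $\varpi_*$ is induced by the operator
\[
g\longmapsto\sum_{\sigma\in S_r}\sigma\bigg(\frac{g}{\prod_{i<k}(1-w_i/w_k)}\bigg)
\]
on Laurent polynomials. This remains true on $\bb S_w$, since denominators can be made symmetric. Let $d$ be non-increasing. Then $\bar c_dg_d$ is invariant under the stabilizer of $d$. The sum over this stabilizer of $\prod_{i<k,\,d_i=d_k}(1-w_i/w_k)^{-1}$ equals $1$. So the operator sends $\bar c_dg_d$ to the sum of $c_{d'}g_{d'}$ over the orbit of $d$.
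\end{proof}

\subsection{The splitting principle}
Let $\ca B_Y=\bb C[\Pic Y]^{S_r}$, placed in degree zero. For $G$ with coefficients in $\ca B_Y$, let $G(\tb)$ be the result of the substitution $[N]\mapsto N^{-1}q^{N\cdot\tb}$.

\begin{theorem}\label{thm:general}
If $G$ is admissible over $\ca B_Y\otimes\Bbbk$, then $\sum_{\tb}Q^\beta\varpi_*\big(I_{\tb}\,G(\tb)\big)$ lies on $\ca L$.
\end{theorem}

\begin{proof}
Put $v_i=q[E_i]$ and $\delta=v_1\cdots v_r=q^r[\det E]$. Then $v_i(\tb)=w_iq^{d_i}$. By (\ref{eq:column}), the elements $[N]W_\mu(v)$ with $N\in\Pic X$ and $\ell(\mu)<r$ form an $\bb S$-basis of $\ca B_Y\otimes\bb S$. Let $\ca B=\Sym(\su)\otimes\bb C[\Pic X]$, and define an $\bb S$-linear map
\[
\Pi:\ca B_Y\otimes\bb S\to\ca B\otimes\bb S,\qquad[N]W_\mu(v)\mapsto[N]W_\mu(\su).
\]
We claim that
\begin{equation}\label{eq:key}
\sum_{\tb}Q^\beta\varpi_*\big(I_{\tb}\,G(\tb)\big)=\langle\Pi G,F\rangle .
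\end{equation}
Both sides are linear in $G$, so it suffices to take $G=[N]W_\mu(v)$. By Lemmas \ref{lem:push} and \ref{lem:interp}(2), the coefficient of $Q^\beta$ on the left is $N^{-1}q^{N\cdot\beta}\langle W_\mu,\Box P_\beta\rangle$. This is also the coefficient on the right, because $\langle W_\mu,F\rangle$ depends only on the restriction of $F$ to $r-1$ variables.

By Proposition \ref{prop:sym}, it remains to show that $\Pi G$ is admissible over $\Bbbk':=\ca B\otimes\Bbbk$. Take a further alphabet $\su'$. The specialization $\su'=(v_1,\dots,v_r)$ is a surjection
\[
\Sym(\su')\otimes\bb C[\Pic X][q^{\pm1}]\to\ca B_Y[q^{\pm1}]
\]
which commutes with the Adams operations. So $G$ is the image of an admissible series $G'$, which we regard as admissible over $\Sym(\su')\otimes\Bbbk'$.

Now work with the point target and the parameter ring $\Bbbk'$. Only $\Sym(\su')$ acts by differential operators, and the elements of $\ca B$ are scalars. By Lemma \ref{lem:kernel} and Proposition \ref{prop:sym}, $\langle G',\bb K\rangle$ is admissible over $\Bbbk'$. We have $\langle W_\lambda(\su'),\bb K\rangle=\delta^{\lambda_r}W_{\bar\lambda}(\su)$ if $\ell(\lambda)\le r$, and $\langle W_\lambda(\su'),\bb K\rangle=0$ otherwise. In both cases this is $\Pi(W_\lambda(v))$, by (\ref{eq:column}). Hence $\langle G',\bb K\rangle=\Pi G$.
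\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Adjoin $y$ to $\Bbbk$, and apply Theorem \ref{thm:general} to $G=\Exp\big[yq\sum_Nn_N[N]/(1-q)\big]$. We have
\[
G(\tb)=\Exp\Big[\frac{yq\ca V^\vee}{1-q}\Big]\prod_N(yqN^{-1};q)_{m_N}^{\,n_N}.
\]
The first factor is pulled back from $X$. So part (1) follows from the projection formula and Theorem \ref{thm:QARR}.

Since $N-1$ is nilpotent, the series in part (1) has the form required in Lemma \ref{lem:limit}. For every integer $m$,
\[
(yqN^{-1};q)_m=y^m\Big((-N)^{-m}q^{m(m+1)/2}+O(y^{-1})\Big)\qquad(y\to\infty).
\]
Also $\sum_Nn_Nm_N=\beta\cdot c_1(\ca V)$ for every lift of $\beta$. Lemma \ref{lem:limit} now gives part (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Finiteness is clear from Definition \ref{def:lift}. Lemma \ref{lem:push} gives
\begin{equation}\label{eq:exact}
P_\beta=\sum_{\tb\mapsto\beta}\varpi_*\big(I_{\tb}\,B_d(x_1,\dots,x_{r-1})\big),
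\end{equation}
and at $x=0$ this is the decomposition of $I_\beta$. Theorem \ref{thm:split}(2), applied to $l\sum_i[L_i]$, shows that $I^{\ca R,l}\in\ca L^{\ca R,l}$.

To prove (1), let $\bt$ be an input over $\Lambda$. Regard $\Lambda$ as a parameter ring and introduce new Novikov variables $Q'$. Form $I^{\ca R,l}$ for the point $I\in\ca L$ with input $\bt$ over $\Lambda[[Q']]$, and then set $Q'=Q$. We obtain a point of $\ca L^{\ca R,l}$ over $\Lambda$; call its input $\Phi(\bt)$. The term $\beta=0$ is unchanged by the modification, and contributes $\bt$ to $\Phi(\bt)$. Every other term carries a factor $Q^\beta$ of positive degree. So each graded component of $\Phi(\bt)-\bt$ depends only on the components of $\bt$ of lower degree. Hence $\Phi$ is bijective.

Under the hypotheses of (2), only maps of degree $\beta$ contribute to $P_\beta$. Take the coefficient of $(x_1\cdots x_l)^{n(\beta)}$ in (\ref{eq:exact}). By Lemma \ref{lem:poly}, on the left we get the $Q^\beta$-term of the level-$l$ $J$-function. On the right we get the $Q^\beta$-term of $I^{\ca R,l}$.
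\end{proof}

\section{Modifications on the target itself}\label{sec:term}
We now prove Theorem \ref{thm:converse}, and assume its hypotheses throughout. Since curves span $H_2(X,\bb Q)$, we have $H^{2,0}(X)=0$. So every class in $H^2(X,\bb Z)$ is the first Chern class of a line bundle. We write $c_1=c_1(\ca R)$ and $\kappa=l\ch_2(\ca R)$.

\subsection{Sufficiency}
Suppose that $l\,c_2(\ca R)=\sum_jc_1(N_j)c_1(N'_j)$ modulo torsion, and put
\[
\ca V=l(\det\ca R+r-1)-\sum_j(N_j-1)(N_j'-1).
\]
This is a combination of line bundles on $X$. By the rank-one case of Theorem \ref{thm:split}(2), termwise multiplication by suitable units maps $\ca L$ into $\ca L^{\ca V,1}$. We show that $\ca L^{\ca V,1}=\ca L^{\ca R,l}$.

The class $\ca U=\ca V-l\ca R$ has $\ch_0=\ch_1=\ch_2=0$. By Grothendieck--Riemann--Roch, $\det\ca U'$ has zero rational first Chern class. Let $h$ be an automorphism of a stable map $f:C\to X$, possibly permuting $x_1,\dots,x_k$. Then $f^*\ca U$ is pulled back from a class on $C/\langle h\rangle$ which has rank and degree zero on every component. So each isotypic part of $H^*(C,f^*\ca U(-x_0))$ has Euler characteristic zero, and $h$ acts trivially on $\det\ca U'$. By the virtual Kawasaki formula, twisting by $\det\ca U'$ changes no invariant. Thus (2) implies (1).

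\subsection{Necessity}
Identify $K(X)$ with $H=H^{even}(X,\bb C)$ by the Chern character. Recall from \cite{CG1} that the cohomological cone $\ca L_H$ is ruled by the spaces $zT_\tau$, where
\[
T_\tau=S_\tau\big(H\otimes\Lambda[[z]]\big)
\]
and $S_\tau=1+O(1/z)$ is the fundamental solution of the big quantum connection. The $T_\tau$ are the tangent spaces of $\ca L_H$. They are Lagrangian for $\Omega(v,v')=\operatorname{Res}_{z=0}(v(-z),v'(z))\,dz$. We allow $\tau\in H^{\ge4}+H\otimes\Lambda_+$, since in each degree the dependence on $H^{\ge4}$ is polynomial. From now on $T_f$ denotes a tangent space of $\ca L_H$.

By \cite{CG2}, there is an invertible $\Delta\in H((z))$ such that $\ca C:=\Delta^{-1}\ca L_{fake}$ is a germ of $\ca L_H$. Its tangent spaces are the $T_\tau$ with $\tau\in\tau_0+H\otimes\Lambda_+$, for a fixed $\tau_0\in H^{\ge4}$. By \cite[Propositions 4.6 and 4.8]{RZ}, the expansion at $q=e^z$ of a point of $\ca L^{\ca R,l}$ lies on a germ of $e^{-\kappa/z+lc_1/2}\Delta\ca L_H$, after the substitution $Q^\beta\mapsto(-1)^{l\beta\cdot c_1}Q^\beta$. The fake theory involves no Adams operations, so our sign has no other effect here.

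Assume (1). Then $M_0=1$, because points of both cones are congruent to $1-q$. We call an operator $Z$ \emph{termwise} if it multiplies the $Q^\beta$-term by some $Z_\beta\in H((z))$.

\emph{Step 1.} Let $g$ be the termwise operator with
\[
g_\beta=(-1)^{l\beta\cdot c_1}e^{\kappa/z-lc_1/2}M_\beta(e^z).
\]
Expand the point of $\ca L$ with input $\bt$ at $q=1$. In each degree, its input as a point of $\ca L_{fake}$ is $\bt$ plus terms determined by the lower-degree part of $\bt$. Laurent polynomials in $e^z$ are dense in $\bb C[[z]]$. So these expansions are dense in $\ca L_{fake}$, for the $z$-adic topology in each degree. Hence $g\,\ca C\subset\ca L_H$. Working over the dual numbers gives $gT_f\subset T_{gf}$ for $f\in\ca C$. Since the $M_\beta$ are units, equality follows degree by degree.

\emph{Step 2.} Let $\mathfrak g$ be the space of continuous $\bb C$-linear operators $Z$ on $H((z))[[Q]]$ such that $Zf\in T_f$ for all $f\in\ca C$, over all parameter rings. Equivalently, $1+\epsilon Z$ preserves $\ca C$. So $\mathfrak g$ is a Lie algebra. Let $Z\in\mathfrak g$ be termwise. As in the proof of (\ref{eq:stable}), $zZ$ preserves each $T_f$. We draw three conclusions.

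(a) \emph{Each $Z_\beta$ has at most a simple pole.} Modulo $\Lambda_+$ we have $T_f=\Delta^{-1}H[[z]]$. Take $v\in T_f$ congruent to $\Delta^{-1}$, and look at the lowest term of $zZ(Q^\beta v)\in T_f$.

(b) \emph{For effective $\alpha$, the termwise operator $(Z_{\beta+\alpha}-Z_\beta)/z$ lies in $\mathfrak g$.} Indeed $Q^\alpha/z\in\mathfrak g$, and $[Z,Q^\alpha/z]$ is $Q^\alpha$ times this operator. We may cancel $Q^\alpha$ because $T_f$ has a $\Lambda$-linear complement.

(c) \emph{If $u\in H^{>0}$ and multiplication by $u$ preserves every $T_f$, then $u=0$.} The operator $S_\tau^{-1}uS_\tau=u+O(1/z)$ is regular in $z$, so it equals $u$. Hence cup product with $u$ commutes with the quantum product $\star_\tau$, and $uH$ spans an ideal for $\star_\tau$. If $u\ne0$, this ideal contains the point class. It lies in $H^{>0}\otimes\Lambda$, so $(a\star_\tau\mathrm{pt},\mathrm{pt})=0$ for all $a\in H$ and all $\tau$ in the formal neighbourhood of $\tau_0$. By polynomiality in $H^{\ge4}$, the same holds near $\tau=0$. This contradicts our hypothesis on $X$.

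\emph{Step 3.} Let $\mathrm{gr}$ be the grading operator on $H((z))$, for which $z$ has degree $1$ and $H^{2k}$ has degree $k$. Let $\bb E$ act on the $Q^\beta$-term by $\mathrm{gr}+\beta\cdot c_1(X)$. By the dimension axiom, $\bb E$ is tangent to $\ca L_H$. By Step 1, $g^{-1}\bb Eg-\bb E$ lies in $\mathfrak g$. It is termwise, with coefficients $g_\beta^{-1}\mathrm{gr}(g_\beta)$.

The termwise elements of $\mathfrak g$ form a closed subspace, and it is stable under $[\bb E,\cdot\,]=\mathrm{gr}$. So it contains the homogeneous components of its elements. Taking the component of degree one, we get $Z\in\mathfrak g$ with
\[
Z_\beta=\frac\kappa z+u_\beta+n_\beta z,\qquad u_\beta\in H^2,\quad u_0=-\frac l2c_1,\quad n_0=0.
\]
The rank of the unit $M_\beta$ is a constant times $q^{n_\beta}$, so $n_\beta$ is an integer.

By (b) and (a), the second differences of $u_\beta$ and the third differences of $n_\beta$ vanish. Thus $u_\beta-u_0$ is linear in $\beta$, and
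\[
n_\beta=\frac12\sum_j(a_j\cdot\beta)(a_j'\cdot\beta)+b\cdot\beta
\]
for some $a_j,a_j',b\in H^2(X,\bb Q)$. The termwise operators $\theta_a=z(a\cdot\beta)-a$ preserve all tangent spaces, by the divisor equation. Subtracting $\frac1{2z}\sum_j\theta_{a_j}\theta_{a_j'}+\theta_b\in\mathfrak g$ from $Z$ leaves an element $Z'\in\mathfrak g$ with
\[
Z'_\beta=\frac{\kappa'}z+b'+u'(\beta),\qquad\kappa'=\kappa-\frac12\sum_ja_ja_j',\quad b'=b-\frac l2c_1,
\]
where $u'$ is linear with values in $H^2$. By (b) and (c), $u'=0$.

Now $Z'=\kappa'/z+b'$. The space $(1+\epsilon Z')T_f$ is tangent to $\ca C$, hence isotropic. So for $v,v'\in T_f$,
\[
0=\Omega(Z'v,v')+\Omega(v,Z'v')=2\,\Omega(b'v,v').
\]
Since $T_f$ is Lagrangian, $b'$ preserves it, and $b'=0$ by (c). Then $\kappa'/z\in\mathfrak g$, and $\kappa'=0$ by (c) again.

It follows that $l\,c_2(\ca R)=\frac l2c_1^2-\frac12\sum_ja_ja_j'$. This is the image, under the cup product, of the quadratic form on $H_2(X,\bb Q)$ whose value at an effective class $\beta$ is
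\[
l\,\frac{(\beta\cdot c_1)(\beta\cdot c_1+1)}2-n_\beta .
\]
The form takes integer values on effective classes, and hence on the lattice they generate. That lattice is $H_2(X,\bb Z)$ modulo torsion. So the form is a sum of products of integral linear forms. This proves (2), and completes the proof of Theorem \ref{thm:converse}.\qed

\end{document}
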